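# Weak Universality of Long-Range Spin Glasses in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising, XY and Heisenberg spin glasses with $\pm J$ bonds of strength $r^{-(3+\alpha)/2}$, $0<\alpha<3$. On the three-dimensional Dyson lattice we prove that the spin-glass susceptibility $\chi$ and the correlation length $\xi$ obey $c\,g^{-2}\xi^\alpha\le\chi/T^2\le C g^{26}\xi^\alpha$, where $g$ is a moment ratio of Binder type. Hence $\gamma/\nu=\alpha$ for all three models at any transition where $g$ grows more slowly than every power of $\xi$. The upper bound also holds on the cubic lattice. The proofs rest on the Walsh expansion of correlations in the bond signs. We do not prove that $g$ is bounded, and we do not settle the nearest-neighbor model.

## 1 Introduction

Whether the critical behavior of a spin glass (SG) depends on the number $n$ of spin components is an old question. Nakamura, Endoh and Yamamoto [1] studied the three-dimensional $\pm J$ models by nonequilibrium relaxation. They reported finite-temperature transitions for $n=1,2,3$ with a common ratio $\gamma/\nu\approx2.4$, which would be weak universality in the sense of Suzuki [2]. Later equilibrium simulations gave $\gamma/\nu=2.375(10)$ for Ising spins [3]. For Heisenberg spins with Gaussian bonds they gave $2.19(2)$, with a visible drift in size [4]. Simulations cannot show that two exponents are exactly equal.

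An exact equality is expected for bonds whose variance decays as $r^{-3-\alpha}$. Perturbative renormalization predicts $\gamma/\nu=\alpha$ for a sufficiently slow decay [5,6], and also on Dyson's hierarchical lattice [7,8]. The prediction has been proved for hierarchical percolation [9]. For percolation on $\mathbb Z^d$ the upper bound is known [10], and the lower bound is known for $\alpha<1$ [11]. Those proofs use correlation inequalities that are not available in a frustrated magnet.

For long-range Ising spin glasses, an ordered phase was established only recently, by Franz [12] and by Okuyama and Ohzeki [13]. Replica symmetry breaking was then proved in [14], which leaves the critical exponents open. We know of no published nonperturbative determination of $\gamma/\nu$, and the proofs of [12,14] concern Ising spins with Gaussian bonds.

In this article we compare blocks of different sizes inside one sample. We obtain upper and lower bounds on the growth of the susceptibility with the block size. They hold for every $n$, for $\pm J$ signs, and without assuming a fixed point or the existence of exponents. Their only input is one dimensionless moment ratio. When that ratio is bounded, the bounds match and force $\gamma/\nu=\alpha$.

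Some ingredients are borrowed. The constraint that gauge symmetry puts on the Fourier spectrum of a correlation was used for disorder chaos in [15,16]. A Poincaré inequality for an odd function of the bonds appears in [12, Proposition 5]. A Cauchy–Schwarz inequality between first and second derivatives in a Gaussian field appears in [12, Lemma 7]. Here we apply such inequalities to the bond signs between two blocks, with errors that stay small *relative to the block overlap*. That accuracy is needed at a critical point, where the overlap tends to zero.

## 2 Method

The lattice is $\{0,\dots,M-1\}^3$. All lengths $M$, $L$ and scale factors $m$ are powers of two. A *block* is an aligned dyadic cube. We use two distances.

- On the **cubic lattice**, $|x-y|$ is the periodic maximum-norm distance.
- On the **Dyson lattice**, $|x-y|$ is the side of the smallest block containing $x\ne y$.

In both cases, blocks of equal side are equivalent under isometries.

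The spins $\mathbf S_x$ are unit vectors in $\mathbb R^n$, with the uniform a priori measure. For a bond $e=\{x,y\}$ put $b_e=\mathbf S_x\cdot\mathbf S_y$. The Boltzmann weight at $T=1/\beta$ is
$$
\exp\sum_e\varepsilon_e\tau_eb_e,\qquad \varepsilon_e=\beta|x-y|^{-(3+\alpha)/2},\qquad 0<\alpha<3,
$$
where the $\tau_e$ are independent fair signs. Thermal and configurational averages are written $\langle\cdot\rangle$ and $[\cdot]$, and $\|Z\|_p=[\langle|Z|^p\rangle]^{1/p}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $\alpha$.

Let $G(x,y)=[\langle\mathbf S_x\cdot\mathbf S_y\rangle^2]$ and $\chi=\sum_yG(x,y)$. The overlap of two replicas in a block $B$ of side $L$ is the matrix
$$
q_B^{\mu\nu}=L^{-3}\sum_{x\in B}S^{1,\mu}_xS^{2,\nu}_x .
$$
Writing $|q_B|$ for its Euclidean norm, we define
$$
Q_L=[\langle|q_B|^2\rangle],\qquad \chi_L=L^3Q_L,\qquad u_L=\beta^2L^{-\alpha}\chi_L,\qquad g_L=\frac{[\langle|q_B|^6\rangle]^{1/3}}{Q_L}\ge1 .
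$$
Since $\chi_L=L^{-3}\sum_{x,y\in B}G(x,y)$ and $G\ge0$, the sequence $\chi_L$ increases from $\chi_1=1$ to $\chi_M=\chi$. The correlation length $\xi$ is the least $L$ with $\chi_L\ge\chi/2$.

The ratio $g_L$ is the sixth-order counterpart of the ratio in the Binder parameter. It stays bounded whenever the first few moments of the overlap are governed by a single scale.

**Two blocks.** For blocks $B,B'$ of side $L$, consider the vector observable
$$
X=(L^{-3}\,\mathbf S_x\cdot\mathbf S_y)_{x\in B,\,y\in B'} .
$$
Put $F=\langle X\rangle$. A tilde denotes thermal centering, so $\tilde X=X-F$. For two replicas set
$$
R=X^1\cdot X^2=\operatorname{tr}(q_Bq_{B'}^{\mathsf T}),\qquad \tilde R=\tilde X^1\cdot\tilde X^2 .
$$
We write $R_{BB'}$ when the blocks must be shown. Then $|F|^2=\langle R\rangle$, and
$$
G(B,B'):=[|F|^2]=L^{-6}\sum_{x\in B,\,y\in B'}G(x,y).
$$
We have $|R|\le|q_B||q_{B'}|$. Also $\tilde R$ is a signed sum of four conditional averages of $R$. Hence
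$$
\|R\|_1\le Q_L,\qquad \|R\|_2\le\|R\|_3\le g_LQ_L,\qquad \|\tilde R\|_p\le4\|R\|_p . \tag{1}
$$
For any scalar observable $y$,
$$
|\langle\tilde Xy\rangle|^2=\langle\tilde R\,y^1y^2\rangle . \tag{2}
$$

**Reversal of a bond.** Let $F^e$ denote $F$ with $\tau_e$ reversed, and put $D_eF=(F-F^e)/2$. In the Walsh expansion $F=\sum_A\hat F(A)\prod_{e\in A}\tau_e$, the operator $D_e$ keeps exactly the sets $A$ that contain $e$.

Reversing $\tau_e$ multiplies the Gibbs probability by
$$
1+\varphi_e=e^{-2\varepsilon_e\tau_eb_e}\big/\langle e^{-2\varepsilon_e\tau_eb_e}\rangle .
$$
We have $\langle\varphi_e\rangle=0$. For $\varepsilon_e\le1$, Taylor's formula gives
$$
D_eF=-\tfrac12\langle\tilde X\varphi_e\rangle,\qquad \varphi_e=-2\varepsilon_e\tau_e\tilde b_e+\rho_e,\qquad|\rho_e|\le C\varepsilon_e^2 . \tag{3}
$$

The first estimate limits the growth of $\chi_L$.

**Proposition 1.** *On the Dyson lattice, if $2L\le M$ and $\beta^2L^{-\alpha}\le1$, then*
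$$
\chi_{2L}\le\chi_L\,(1+Cg_L^2u_L).
$$

*Proof.* Let $B\neq B'$ be blocks of side $L$ in a common block of side $2L$. Let $\partial B$ be the set of bonds with exactly one end in $B$. Reversing all these bonds is equivalent to reversing the spins in $B$, so it sends $F$ to $-F$. Every $A$ with $\hat F(A)\neq0$ therefore meets $\partial B$. By Parseval's identity,
$$
G(B,B')\le\sum_{e\in\partial B}[|D_eF|^2].
$$
By (2) and (3),
$$
|D_eF|^2\le2\varepsilon_e^2|\langle\tilde X\tilde b_e\rangle|^2+C\varepsilon_e^4\langle|\tilde R|\rangle .
$$

Partition the complement of $B$ into blocks $B''$ of side $L$. On the Dyson lattice $\varepsilon_e$ is constant on each $B\times B''$. By (2) and (1),
$$
\sum_{e\in B\times B''}[|\langle\tilde X\tilde b_e\rangle|^2]=L^6[\langle\tilde R_{BB'}\tilde R_{BB''}\rangle]\le16L^6g_L^2Q_L^2 .
$$
On $\partial B$ we have $\varepsilon_e^2\le L^{-3}\le Q_L$, so $\varepsilon_e^4\|\tilde R\|_1\le4\varepsilon_e^2Q_L^2$. Finally, $\sum_{e\in\partial B}\varepsilon_e^2\le C\beta^2L^{3-\alpha}$. Together these give
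$$
G(B,B')\le Cg_L^2u_LQ_L .
$$
The claim follows from $\chi_{2L}=\chi_L+7L^3G(B,B')$. ∎

The opposite estimate needs a lower bound on a correlation. We obtain it from the first two moments of the Walsh spectrum.

**Lemma 2.** *Let $B\ne B'$ be blocks of side $L$. Write $Q=Q_L$, and let $g\ge g_L$. Suppose that $\lambda\varepsilon\le\varepsilon_e\le\varepsilon$ on $B\times B'$, where $0<\lambda\le1$, and put $V=\varepsilon^2L^6$. If*
$$
[\langle R^2\rangle]\ge\frac{Q^2}{2n^2}\qquad\text{and}\qquad\varepsilon^2\le c\lambda^2Q,
$$
*then*
$$
G(B,B')\ge c\,Q\min\{\lambda^2VQ,\ \lambda^4g^{-3}\}.
$$

*Proof.* Abbreviate $G=G(B,B')$. We may assume $G\le Q/(64n^4g^3)$, since otherwise there is nothing to prove. The bonds $e,f$ below range over $B\times B'$. Let $s(A)$ be the number of such bonds in $A$, and set
$$
I_1=\sum_e[|D_eF|^2]=\sum_As(A)\,|\hat F(A)|^2,
$$
$$
I_2=\sum_{e\ne f}[|D_eD_fF|^2]=\sum_As(A)(s(A)-1)\,|\hat F(A)|^2 .
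$$
Since $G=\sum_A|\hat F(A)|^2$, the Cauchy–Schwarz inequality gives
$$
G\ge\frac{I_1^2}{I_1+I_2}\ge\frac12\min\Big\{I_1,\ \frac{I_1^2}{I_2}\Big\}. \tag{4}
$$

*Lower bound on $I_1$.* The quantity $\langle\tilde R^2\rangle$ is the squared Hilbert–Schmidt norm of $\langle X\otimes X\rangle-F\otimes F$. Hence
$$
\langle\tilde R^2\rangle\ge\tfrac12\langle R^2\rangle-|F|^4 .
$$
Because $|F|^6\le\langle|R|^3\rangle$, we have
$$
[|F|^4]\le[|F|^2]^{1/2}[|F|^6]^{1/2}\le G^{1/2}(gQ)^{3/2}\le\frac{Q^2}{8n^2}.
$$
Thus $[\langle\tilde R^2\rangle]\ge Q^2/(8n^2)$.

Now use (2), (3), the inequality $|a+a'|^2\ge\frac12|a|^2-|a'|^2$, and the identity $\sum_e\tilde b_e^1\tilde b_e^2=L^6\tilde R$. They give
$$
I_1\ge\tfrac12\lambda^2V[\langle\tilde R^2\rangle]-CV\varepsilon^2\|\tilde R\|_1\ge c\lambda^2VQ^2 . \tag{5}
$$
The last step uses (1) and the assumption on $\varepsilon^2$.

*Upper bound on $I_2$.* Put
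$$
Y_e=\langle\tilde X\varphi_e\rangle,\qquad Y_{ef}=\langle\tilde X\varphi_e\varphi_f\rangle,\qquad k_{ef}=\langle\varphi_e\varphi_f\rangle .
$$
Reversing both $e$ and $f$ changes $F$ by $(Y_e+Y_f+Y_{ef})/(1+k_{ef})$. Therefore
$$
4D_eD_fF=\frac{Y_{ef}-k_{ef}(Y_e+Y_f)}{1+k_{ef}},\qquad 1+k_{ef}\ge e^{-8},\qquad|k_{ef}|\le C\varepsilon^2 .
$$

Let $w=gQ$. Then $\varepsilon^2\le w$, and $\|\tilde R\|_p\le4w$ for $p\le3$. By (2), with the diagonal $e=f$ included,
$$
\sum_{e,f}|\langle\tilde X\tilde b_e\tilde b_f\rangle|^2=L^{12}\langle\tilde R^3\rangle,
$$
$$
\sum_{e,f}|\langle\tilde X\tilde b_e\rho_f\rangle|^2\le CL^{12}\varepsilon^4\langle\tilde R^2\rangle,\qquad
\sum_{e,f}|\langle\tilde X\rho_e\rho_f\rangle|^2\le CL^{12}\varepsilon^8\langle|\tilde R|\rangle .
$$
Inserting (3) into $Y_{ef}$, we get
$$
\sum_{e,f}[|Y_{ef}|^2]\le CV^2(w^3+\varepsilon^2w^2+\varepsilon^4w)\le CV^2w^3 .
$$
In the same way, $\sum_e[|Y_e|^2]\le CV(w^2+\varepsilon^2w)\le CVw^2$. For each $e$ we also have $\sum_fk_{ef}^2\le CV\varepsilon^2\le CVw$. It follows that
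$$
I_2\le CV^2g^3Q^3 . \tag{6}
$$
Substituting (5) and (6) into (4) proves the lemma. ∎

The first hypothesis of Lemma 2 can fail for a given pair of blocks. Their overlaps may be orthogonal matrices, or may never be large at the same time. Averaging over many blocks removes both difficulties.

**Proposition 3.** *On either lattice, let $g\ge g_L$, $m\ge Cg$ and $mL\le M$. Suppose that*
$$
\beta^2L^{-\alpha}\le c\,g^{-4}\chi_L . \tag{7}
$$
*Then, with $\theta=c\,g^{-13}$,*
$$
Q_{mL}\ge\theta\,Q_L\min\{1,\ m^{-3-\alpha}u_L\}.
$$

*Proof.* Divide a block of side $mL$ into $m^3$ blocks $B_i$ of side $L$. Regard their overlaps $q_i$ as vectors in $\mathbb R^{n^2}$. The squared trace of an $n^2\times n^2$ matrix is at most $n^2$ times its squared Hilbert–Schmidt norm. Hence
$$
m^{-6}\sum_{i,j}R_{B_iB_j}^2=\Big\|m^{-3}\sum_iq_i\otimes q_i\Big\|_{\rm HS}^2\ge\frac1{n^2}\Big(m^{-3}\sum_i|q_i|^2\Big)^2 .
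$$
The mean of $[\langle R_{B_iB_j}^2\rangle]$ over $i,j$ is therefore at least $Q_L^2/n^2$. Each term is at most $g^2Q_L^2$ by (1). So a fraction at least $1/(2n^2g^2)$ of the pairs satisfies the first hypothesis of Lemma 2.

Let $\delta=(500n^2g^2)^{-1/3}$. The condition on $m$ ensures $\delta m\ge1$. At most $(2\delta m+3)^3\le(5\delta m)^3$ blocks lie at distance less than $\delta mL$ from a given one, itself included. Discarding these pairs leaves a fraction at least $1/(4n^2g^2)$.

For each remaining pair we may take
$$
\varepsilon=\beta(\delta mL)^{-(3+\alpha)/2},\qquad\lambda=\delta^{(3+\alpha)/2}.
$$
Then $\lambda^2\ge\delta^6=cg^{-4}$ and $\varepsilon^2\le\beta^2L^{-3-\alpha}$. Thus (7) gives the second hypothesis of Lemma 2. Moreover $\lambda^2VQ_L=m^{-3-\alpha}u_L$, so
$$
G(B_i,B_j)\ge c\,g^{-11}Q_L\min\{1,\ m^{-3-\alpha}u_L\}.
$$
Finally, $Q_{mL}=m^{-6}\sum_{i,j}G(B_i,B_j)$, and all terms are nonnegative. ∎

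## 3 Results

Our main result holds at a single temperature and size. It makes no assumption on the moment ratio.

**Theorem 4.** *Let $n\ge1$, $0<\alpha<3$ and $g=\max_{L\le M}g_L$.*

*(i) On the Dyson lattice, if $\xi\ge2$, then $\beta^2\chi\ge c\,g^{-2}\xi^\alpha$.*

*(ii) On either lattice, if $\xi^\alpha\ge\beta^2$ and $M\ge Cg^5\xi$, then $\beta^2\chi\le Cg^{26}\xi^\alpha$.*

Suppose that $\chi\sim(T-T_{\rm sg})^{-\gamma}$ and $\xi\sim(T-T_{\rm sg})^{-\nu}$ in large systems, with $T_{\rm sg}>0$ and $\nu>0$. If $g=O(\xi^\sigma)$, Theorem 4 gives on the Dyson lattice
$$
\alpha-2\sigma\le\gamma/\nu\le\alpha+26\sigma .
$$
In particular, if $g$ is bounded or grows more slowly than every power of $\xi$, then
$$
\gamma/\nu=\alpha\qquad\text{for the Ising, XY and Heisenberg models alike.}
$$
No equality of the individual exponents $\nu$ is needed. We have not optimized the powers of $g$.

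*Proof.* (i) Put $u_-=c\,g^{-2}\le1/4$, with $c$ small. We claim that
$$
u_L\le u_-\quad\Longrightarrow\quad\chi_{L'}\le2\chi_L\ \text{ for all }L'\ge L. \tag{8}
$$
Proposition 1 applies at every scale $L'\ge L$, because $\beta^2L^{-\alpha}\le u_L\le1$. Suppose the conclusion holds up to $2^jL$. Then $u_{2^iL}\le2\cdot2^{-i\alpha}u_-$ for $i\le j$, and
$$
\chi_{2^{j+1}L}\le\chi_L\exp\Big(\frac{2Cg^2u_-}{1-2^{-\alpha}}\Big)\le2\chi_L .
$$
This proves (8) by induction. At $L=\xi/2$ we have $\chi>2\chi_L$. Hence $u_L>u_-$, and $\beta^2\chi\ge u_-(\xi/2)^\alpha$.

(ii) If (7) fails at $L=\xi$, then $\chi\le2\chi_\xi\le Cg^4\beta^2\xi^{-\alpha}\le Cg^4$. The claim then follows from $\beta^2\le\xi^\alpha$.

Otherwise take the least $m\ge Cg$ with $\theta m^3>2$. It satisfies $m\le Cg^{13/3}$, so $m\xi\le M$. If $u_\xi\ge m^{3+\alpha}$, Proposition 3 would give $\chi_{m\xi}\ge\theta m^3\chi_\xi>\chi$, which is impossible. Therefore
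$$
\beta^2\chi\le2u_\xi\,\xi^\alpha\le2m^6\xi^\alpha\le Cg^{26}\xi^\alpha .\qquad∎
$$

The same estimates fix the decay at the transition itself. Fix $T$, and let $M\to\infty$ along a sequence on which $Q_L$ and $g_L$ converge for every $L$. Such a sequence exists because $L^{-3}\le Q_L\le1$ and $1\le g_L\le L^2$. Propositions 1 and 3 pass to the limit, up to a change of constants, since each involves only two fixed scales.

**Theorem 5.** *Consider such a limit on the Dyson lattice. If $g_L$ is bounded, exactly one of the following holds:*

*(a) $\chi_L$ is bounded;*

*(b) $\chi_L/L^\alpha$ is bounded above and away from zero;*

*(c) $\chi_L=L^{3-o(1)}$, so that $Q_L$ decays more slowly than every power of $L$.*

*If only $g_L=L^{o(1)}$, and $\chi_L=L^{\kappa+o(1)}$ with $0<\kappa<3$, then $\kappa=\alpha$.*

*Proof.* Let $g$ bound $g_L$. Fix $m\ge Cg$ with $\theta m^{3-\alpha}\ge2$, and put $u_+=m^{3+\alpha}$. Condition (7) holds for all large $L$. Once it holds, it holds at all larger scales. Proposition 3 gives
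$$
u_L\ge u_+\ \text{ and (7)}\quad\Longrightarrow\quad u_{mL}\ge\theta m^{3-\alpha}u_L\ge2u_L . \tag{9}
$$

If $u_L\le u_-$ at some scale, (8) gives (a).

If the premise of (9) holds at some scale, then $u_L\to\infty$, since $u_{2L}\ge2^{-\alpha}u_L$ fills in the intermediate scales. For any fixed $m'\ge m$, Proposition 3 then gives $Q_{m'L}\ge\theta Q_L$ for all large $L$. Hence
$$
\liminf_{L\to\infty}\frac{\log Q_L}{\log L}\ge\frac{\log\theta}{\log m'} .
$$
Letting $m'\to\infty$ gives (c).

In the remaining case $u_-<u_L<u_+$ for all large $L$, which is (b).

We turn to the last statement. If $\kappa<\alpha$, the sum of $g_L^2u_L$ over dyadic $L$ is finite. Proposition 1 then makes $\chi_L$ bounded, contrary to $\kappa>0$. If $\kappa>\alpha$, take $m\approx L^t$ with $0<t<(\kappa-\alpha)/(3+\alpha)$. Proposition 3 gives $Q_{mL}/Q_L\ge L^{-o(1)}$. But this ratio equals $L^{-t(3-\kappa)+o(1)}$, a contradiction. ∎

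The critical case does occur at a finite temperature, provided the moment ratio stays bounded.

**Theorem 6.** *For each $g\ge1$ there are $0<T_-<T_+<\infty$, $M_0$ and $K$, depending on $n,\alpha,g$, with the following property on the Dyson lattice. Suppose that $M\ge M_0$, and that $g_L\le g$ for all $L\le M$ and all $T\in[T_-,T_+]$. Then there is $T_M\in(T_-,T_+)$ at which*
$$
K^{-1}L^\alpha\le\chi_L\le KL^\alpha\qquad\text{for every }L\le M .
$$
*Moreover, a limit with $g_L\le g$ is of type (a) if $T\ge T_+$, and of type (c) if $T\le T_-$.*

*Proof.* Define $T_+$ by $\beta^2=u_-$. For $T\ge T_+$ we have $u_1\le u_-$, so (8) gives $\chi\le2$ and $u_M<1$.

For low temperatures we find a scale at which the premise of (9) holds. Fix a small $\varepsilon_0>0$, and let $L$ be the least scale with $\beta^2L^{-3-\alpha}\le\varepsilon_0^2$. This scale tends to infinity with $\beta$. Take a block of side $L$, and put $N=L^3$ and $\delta=(54n)^{-1/3}$. Let $E$ be the set of ordered pairs in the block at distance at least $\delta L$. On $E$ we have $\varepsilon_0/8\le\varepsilon_e\le C\varepsilon_0$.

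Summing over the block,
$$
\sum_{x,y}(\mathbf S_x\cdot\mathbf S_y)^2=\Big\|\sum_x\mathbf S_x\otimes\mathbf S_x\Big\|_{\rm HS}^2\ge\frac{N^2}{n}.
$$
At most $27\delta^3N^2$ pairs are excluded from $E$. Hence $\sum_Eb_e^2\ge N^2/(2n)$.

Formula (3), applied to the observable $b_e$, gives
$$
[\tau_e\langle b_e\rangle]=[\tau_eD_e\langle b_e\rangle]=\varepsilon_e[\langle\tilde b_e^2\rangle]+O(\varepsilon_e^2).
$$
Let $W$ be the symmetric matrix with entries $\tau_e/\varepsilon_e$ on $E$ and zero elsewhere. Counting closed walks of length four gives $[\operatorname{tr}W^4]\le2N^3(8/\varepsilon_0)^4$. Therefore
$$
\sum_E[\langle\tilde b_e^2\rangle]\le N[\|W\|_{\rm op}]+C\varepsilon_0N^2\le CN^2\big(\varepsilon_0^{-1}N^{-1/4}+\varepsilon_0\big).
$$
This is at most $N^2/(4n)$ for small $\varepsilon_0$ and large $\beta$. Since $\langle b_e\rangle^2=\langle b_e^2\rangle-\langle\tilde b_e^2\rangle$, we obtain $Q_L\ge1/(4n)$.

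It follows that $\beta^2L^{-\alpha}\le4n\varepsilon_0^2\chi_L$. This is (7) if $\varepsilon_0$ is small in terms of $g$. Also $u_L\ge c\,\varepsilon_0^2L^6\ge u_+$ for all $T\le T_-$, if $T_-$ is small enough. Thus (9) applies at this scale, and the limit is of type (c).

In a finite system, whenever the premise of (9) holds at some scale, we may iterate it to a scale above $M/m$. This gives $u_M\ge m^{-\alpha}u_+>1$. In particular $u_M>1$ at $T_-$ when $M\ge M_0$.

By continuity in $T$ there is $T_M$ with $u_M=1$. At this temperature no scale has $u_L\le u_-$, since (8) would give $u_M\le1/2$. Nor can any scale satisfy the premise of (9). Hence $u_-<u_L<u_+$ for all $L$ above a bound independent of $M$. The smaller scales are covered by $1\le\chi_L\le L^3$. ∎

On the cubic lattice the short bonds across the surface of a block are not controlled by $g$. We measure them by a second ratio,
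$$
h=\max_{r}\frac1{\varepsilon_r^2\chi^2}\sum_{v,x}\Big[\big(D_{\{v,v+r\}}\langle\mathbf S_0\cdot\mathbf S_x\rangle\big)^2\Big].
$$
Here $r$ runs over the bond displacements, and $\varepsilon_r$ is the corresponding strength. Boundedness of $h$ is the analogue of a tree-graph bound.

**Theorem 7.** *On the cubic lattice, if $\alpha<1$ and $\xi\ge2$, then $\beta^2\chi\ge c\,h^{-1}\xi^\alpha$. For the nearest-neighbor $\pm J$ model with $J=1$, the same bound holds with $\alpha$ replaced by $1$.*

Together with Theorem 4(ii), this gives $\gamma/\nu=\alpha$ on the cubic lattice for $\alpha<1$ and every $n$, when $g$ and $h$ are bounded.

*Proof.* Let $x\ne0$. Reversing all bonds at a site changes the sign of $\langle\mathbf S_0\cdot\mathbf S_x\rangle$ if that site is $0$ or $x$, and leaves it unchanged otherwise. So every set $A$ in its Walsh support has odd degree exactly at $0$ and $x$. Such a set contains a path from $0$ to $x$.

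Put $\psi(r)=\min\{1,|r|/L\}$. The path gives $\psi(x)\le\sum_{e\in A}\psi(e)$, where a bond is identified with its displacement. Parseval's identity then yields
$$
\sum_x\psi(x)G(0,x)\le h\chi^2\sum_r\varepsilon_r^2\psi(r)\le Ch\chi^2\beta^2L^{-\alpha}.
$$
For nearest-neighbor bonds the last factor is $L^{-1}$.

A translation by $x$ moves at most a fraction $3\psi(x)$ of a block outside it. Hence $\chi-\chi_L\le3\sum_x\psi(x)G(0,x)$. At $L=\xi/2$ the left side exceeds $\chi/2$, and the claim follows. ∎

## 4 Concluding Remarks

On the three-dimensional Dyson lattice, weak universality reduces to a bound on one moment ratio. If that ratio is bounded, the Ising, XY and Heisenberg $\pm J$ models all have a finite-temperature transition, and they share $\gamma/\nu=\alpha$ exactly. A departure from this value requires the ratio to grow as a power of the length. The choice $\alpha=12/5$ gives the value $2.4$ reported in [1], although here it is set by the bonds. Table 1 compares the results.

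**Table 1.** Values of $\gamma/\nu$ in three dimensions.

| Lattice and bonds | Spins | $\gamma/\nu$ | Basis |
|---|---|---|---|
| Dyson, $0<\alpha<3$ | every $n$ | $=\alpha$ | Theorem 4, if $g=\xi^{o(1)}$ |
| Cubic, $0<\alpha<3$ | every $n$ | $\le\alpha$ | Theorem 4, if $g=\xi^{o(1)}$ |
| Cubic, $0<\alpha<1$ | every $n$ | $=\alpha$ | Theorems 4 and 7, if $g,h=\xi^{o(1)}$ |
| Cubic, nearest neighbor | every $n$ | $\ge1$ | Theorem 7, if $h=\xi^{o(1)}$ |
| Cubic, nearest neighbor | $n=1,2,3$ | $\approx2.4$ | relaxation data [1] |
| Cubic, nearest neighbor | $n=1$ | $2.375(10)$ | simulation [3] |
| Cubic, nearest neighbor, Gaussian | $n=3$ | $2.19(2)$ | simulation, sizes 24 and 48 [4] |

The inequalities of Theorems 4 and 7 are unconditional, but the exact exponent is not. We have not proved the required bounds on $g$ or $h$. They could fail at a discontinuous transition, or if the overlap is multifractal. The ratio $g$ can be measured with two replicas, so this hypothesis is open to a direct numerical test.

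Our results concern equilibrium. They determine neither $\nu$ nor the dynamic exponent. The existence of the transition in the nearest-neighbor model, and the conjecture of [1] for that model, remain open.

## References

1. T. Nakamura, S. Endoh, T. Yamamoto, arXiv:cond-mat/0302432; extended version arXiv:cond-mat/0305314.
2. M. Suzuki, Prog. Theor. Phys. **51**, 1992 (1974).
3. M. Hasenbusch, A. Pelissetto, E. Vicari, Phys. Rev. B **78**, 214205 (2008).
4. L. A. Fernandez, V. Martin-Mayor, S. Perez-Gaviro, A. Tarancon, A. P. Young, arXiv:0905.0322.
5. M. E. Fisher, S. Ma, B. G. Nickel, Phys. Rev. Lett. **29**, 917 (1972).
6. G. Kotliar, P. W. Anderson, D. L. Stein, Phys. Rev. B **27**, 602 (1983).
7. S. Franz, T. Jörg, G. Parisi, J. Stat. Mech. P02002 (2009).
8. M. Castellana, G. Parisi, arXiv:1006.5628.
9. T. Hutchcroft, arXiv:2103.17013.
10. T. Hutchcroft, arXiv:2202.07634.
11. J. Bäumler, N. Berger, *Isoperimetric lower bounds for critical exponents for long-range percolation*, Ann. Inst. H. Poincaré Probab. Statist. (2024).
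12. S. Franz, arXiv:2612.43423.
13. M. Okuyama, M. Ohzeki, preprint (December 2026), as described in [12].
14. S. Franz, G. Parisi, F. Ricci-Tersenghi, arXiv:2612.47081.
15. S. Chatterjee, arXiv:2301.04112.
16. W.-K. Chen, H. Kim, A. Sen, arXiv:2404.09409.
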